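\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,bottom=4cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{Generalized entropy of Morse-Smale and Axiom A diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Correa and de Paula proved that a Morse-Smale diffeomorphism of a surface has generalized entropy $[n^L]$, where $L$ is the length of its longest heteroclinic chain. We prove this formula in every dimension. More generally, we compute the generalized entropy of every structurally stable diffeomorphism, and of every continuous map with the shadowing property. On surfaces we also remove the transversality hypothesis: every $C^{1+\alpha}$ Axiom A diffeomorphism with topological entropy $h$ has generalized entropy $[n^Ke^{hn}]$ for an explicit integer $K$. Examples with non-integer exponents show that this fails for $C^1$ surface diffeomorphisms and for $C^\infty$ diffeomorphisms in dimension at least three.
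\end{abstract}

\maketitle

\noindent Keywords: Generalized entropy, Polynomial entropy, Morse-Smale diffeomorphisms, Axiom A, Shadowing.

\medskip
\noindent 2020 Mathematics subject classification: 37B40, 37B65, 37D15, 37D20, 37E30

\section{Introduction}

Topological entropy $h(f)$ retains only the exponential rate at which the number of distinguishable orbits of length $n$ grows. Two finer invariants are the polynomial entropy $h_{pol}(f)$ of J. P. Marco \cite{Ma13} and the generalized entropy $o(f)$ of J. Correa and E. Pujals \cite{CoPu21}. The second one is the order of growth itself, and it determines both $h(f)$ and $h_{pol}(f)$.

L. Hauseux and F. Le Roux \cite{HaRo19} computed polynomial entropies by coding visits to wandering sets, and they realized every value in $[2,\infty]$ by a Brouwer homeomorphism. Their flexibility result was extended to other orders of growth in \cite{CoPa23} and to homeomorphisms of other surfaces in \cite{MaPaSo25}. J. Kati\'c and M. Peri\'c \cite{KaPe19} adapted the coding to Morse gradient systems and computed their polynomial entropy on surfaces. S. Roth, Z. Roth and L. Snoha \cite{RoRoSn21} showed that the polynomial entropy of an interval map is an integer whenever it is finite.

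The work closest to ours is that of J. Correa and H. de Paula \cite{CoPa22}. Given an Axiom A diffeomorphism $f$, consider the graph whose vertices are the basic sets, with an edge from $\Lambda$ to $\Lambda'\neq\Lambda$ when $W^u(\Lambda)\cap W^s(\Lambda')\neq\emptyset$. When $f$ is Morse-Smale, let $L(f)$ be the largest number of edges in a path. They proved that $o(f)=[n^{L(f)}]$ on surfaces. In higher dimension they obtained $o(f)\leq[n^{L(f)}]$ and left the reverse inequality open.

Our first result applies to all structurally stable diffeomorphisms. Let $\ell(f)$ be the largest $k$ such that some path in the graph contains $k+1$ basic sets of entropy $h(f)$.

\begin{maintheorem}\label{TeoSS}
Let $f$ be a $C^1$ structurally stable diffeomorphism of a closed manifold of any dimension. Then $o(f)=[n^{\ell(f)}e^{h(f)n}]$.
\end{maintheorem}

The Morse-Smale case settles the question left open in \cite{CoPa22}.

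\begin{corollary}\label{CorMS}
Let $f$ be a Morse-Smale diffeomorphism of a closed manifold of any dimension. Then $o(f)=[n^{L(f)}]$ and $h_{pol}(f)=L(f)$.
\end{corollary}

Theorem \ref{TeoSS} is a special case of theorem \ref{TeoSh}, stated in subsection \ref{SubChain}, which gives $o(f)$ for every continuous map of a compact metric space with the shadowing property. No expansiveness or invertibility is assumed there, and there may be infinitely many chain components. The model for both statements is U. Rothblum's theorem \cite{Rot75}, which reads the index of the spectral radius of a non-negative matrix from the chains of its dominant classes.

Next, we drop transversality. Shadowing can then fail, and the graph above no longer gives the right exponent. On surfaces, a finer count of the heteroclinic intersections does. It produces a non-negative integer $K(f)$, defined in subsection \ref{SubK}.

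\begin{maintheorem}\label{TeoSurf}
Let $\alpha>0$ and let $f$ be a $C^{1+\alpha}$ Axiom A diffeomorphism of a closed surface. Then $o(f)=[n^{K(f)}e^{h(f)n}]$. If $h(f)>0$, it is enough that $f$ be $C^1$.
\end{maintheorem}

Tangencies of any kind, saddle connections and cycles are all allowed. In particular, a $C^{1+\alpha}$ surface diffeomorphism whose non-wandering set $\Omega(f)$ is finite and hyperbolic has integer polynomial entropy. Neither the regularity nor the dimension can be dispensed with.

\begin{maintheorem}\label{TeoEx}
In each of the following cases there is a diffeomorphism $f$ such that $\Omega(f)$ is a finite set of hyperbolic fixed points, there are no cycles, and $o(f)=[n^t]$.
\begin{enumerate}
\item $t>2$ is any real number and $f$ is a $C^1$ diffeomorphism of $S^2$.
\item $d\geq3$, $t\in(d,d+1)$, and $f$ is a $C^\infty$ diffeomorphism of $S^3\times\mathbb T^{d-3}$.
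\end{enumerate}
\end{maintheorem}

It is asked in \cite{CoPa22} whether differentiability explains the contrast between the integer exponents of Morse-Smale systems and the arbitrary exponents of \cite{HaRo19}. Theorems \ref{TeoSurf} and \ref{TeoEx} answer this for surface maps with finite hyperbolic non-wandering set: a continuous derivative allows every exponent above $2$, while a H\"older derivative allows only integers.

The paper is organized in the following way:
\begin{itemize}
\item Section \ref{SecPre} contains the definitions and the statement of theorem \ref{TeoSh}.
\item Section \ref{SecSh} contains the proofs of theorems \ref{TeoSS} and \ref{TeoSh} and of corollary \ref{CorMS}.
\item Sections \ref{SecSurf} and \ref{SecEx} contain the proofs of theorems \ref{TeoSurf} and \ref{TeoEx}.
\end{itemize}

\section{Preliminaries and Statements}\label{SecPre}

The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $f$, on the scale $\e$ and on fixed auxiliary choices. They never depend on $n$ or on the orbit considered.

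\subsection{Orders of growth and generalized entropy}

Let $f:X\to X$ be a continuous map of a compact metric space, and put $d_n(x,y)=\max_{0\leq j<n}d(f^jx,f^jy)$. For $E\subset X$, let $s_\e(n,E)$ be the largest number of points of $E$ with mutual $d_n$-distances greater than $\e$. Let $r_\e(n,E)$ be the least number of sets of $d_n$-diameter at most $\e$, called \emph{cells}, needed to cover $E$. We omit $E$ when $E=X$. One has $s_\e\leq r_\e\leq s_{\e/2}$.

The order of growth $[a(n)]$ of a non-decreasing sequence is its class under $\asymp$, and these classes are ordered by $\lesssim$. The generalized entropy \cite{CoPu21} is
\[o(f)=\sup_{\e>0}[s_\e(n)]=\sup_{\e>0}[r_\e(n)],\]
where the supremum is taken in the Dedekind-MacNeille completion. If $o(f)=[n^t]$, then $h_{pol}(f)=t$. In theorems \ref{TeoSS}, \ref{TeoSurf} and \ref{TeoEx} we show that $r_\e(n)$ has the stated order for every small $\e$.

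If the time interval is cut into pieces, the number of cells needed for a family of orbit segments is at most the product of the numbers needed on each piece. Hence, for a compact set $\Lambda$ with $f(\Lambda)\subset\Lambda$,
\begin{equation}\label{EqInf}
h_\e(\Lambda):=\lim_n\tfrac1n\log r_\e(n,\Lambda)=\inf_n\tfrac1n\log r_\e(n,\Lambda).
\end{equation}
By continuity, for each $N$ there is a neighborhood $U$ of $\Lambda$ such that
\begin{equation}\label{EqThick}
r_{2\e}(N,U)\leq r_\e(N,\Lambda).
\end{equation}
We write $h=h(f)$, and we call $\Lambda$ \emph{dominant} if $h_\e(\Lambda)=h$ for some $\e>0$, and hence for all smaller ones. If $f|_\Lambda$ is expansive, this just means $h(f|_\Lambda)=h$.

\subsection{Chain components and shadowing}\label{SubChain}

A $\delta$-chain is a sequence $x_0,\dots,x_m$ with $m\geq1$ and $d(fx_i,x_{i+1})<\delta$. We then write $x_0\leadsto_\delta x_m$, and we write $x\leadsto y$ if $x\leadsto_\delta y$ for all $\delta$. The chain recurrent set $CR=\{x:x\leadsto x\}$ is compact and contains $\Omega(f)$. The relation $x\leadsto y\leadsto x$ splits it into compact invariant sets, the \emph{chain components}. For distinct components, we write $\Lambda\succ\Lambda'$ if $x\leadsto y$ for $x\in\Lambda$ and $y\in\Lambda'$.

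The map has the \emph{shadowing property} if for each $\e>0$ there is $\delta>0$ such that every $\delta$-chain $(x_i)$ admits a point $z$ with $d(f^iz,x_i)\leq\e$ for all $i$.

Let $\ell(f)\leq\infty$ be the supremum of the $k$ for which there are dominant components $\Lambda_0\succ\dots\succ\Lambda_k$. We put $\ell(f)=-1$ if no component is dominant. We will check that this agrees with the definition in the introduction.

\begin{maintheorem}\label{TeoSh}
Let $f$ be a continuous map of a compact metric space with the shadowing property. If some chain component is dominant, then
\[o(f)=\sup\{[n^ke^{hn}]:k\in\mathbb Z,\ 0\leq k\leq\ell(f)\}.\]
Otherwise, $o(f)=\sup\{[e^{tn}]:0<t<h\}$.
\end{maintheorem}

When $h=0$ every component is dominant, so $h_{pol}(f)$ is the height of the order $\succ$.

\subsection{The exponent $K(f)$}\label{SubK}

Let $f$ be an Axiom A diffeomorphism of a closed surface. There are two cases.

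Suppose first that $h=0$, so that $\Omega(f)$ is finite. A \emph{corner} is a pair $c=(\sigma_c,\upsilon_c)$ formed by a stable and an unstable separatrix of the same periodic saddle. Near the saddle they bound a quadrant, which selects an \emph{inner side} of each of these two immersed curves.

We draw an arrow $c\to c'$ if some $z\in\upsilon_c\cap\sigma_{c'}$ is accumulated by points lying strictly on the inner side of both $\upsilon_c$ and $\sigma_{c'}$. Here the sides refer to short arcs of the two curves through $z$. The arrow is \emph{rigid} if $\upsilon_c$ and $\sigma_{c'}$ coincide as immersed curves, that is, if they form a saddle connection. Otherwise it is \emph{free}. We put $K(f)=1$ if there are no saddles, and otherwise
\[K(f)=2+\text{the largest number of free arrows in a path of corners}.\]
A single corner counts as a path.

Suppose now that $h>0$. An arc $\gamma$ \emph{crosses} a stable manifold $W$ if they have a common compact subarc $\gamma_0$, possibly a point, such that every neighborhood of $\gamma_0$ in $\gamma$ has points on both sides of $W$. For dominant basic sets, we write $\Lambda\Rightarrow\Lambda'$ if some arc of the unstable manifold of a point of $\Lambda$, disjoint from $\Omega(f)$, crosses the stable manifold of a point of $\Lambda'$. We let $K(f)$ be the largest $k$ for which there is a sequence $\Lambda_0\Rightarrow\dots\Rightarrow\Lambda_k$.

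In both cases, the finiteness of $K(f)$ is proved in section \ref{SecSurf}.

\subsection{Coding of orbits}\label{SubCod}

We use a variant of the coding in \cite{HaRo19,CoPa22}. Let $P_1,\dots,P_q$ be disjoint compact invariant sets whose union contains $\Omega(f)$. Choose small disjoint open neighborhoods $U_i\supset P_i$ with $f(U_i)\cap U_j=\emptyset$ for $i\neq j$, and let $Y=X\setminus\bigcup U_i$.

A compact set disjoint from $\Omega(f)$ is covered by finitely many wandering open sets, so orbits visit it a uniformly bounded number of times. Let $B$ be such a bound for $Y$. The \emph{type} of an orbit segment is its itinerary in the letters $Y,U_1,\dots,U_q$. A \emph{passage} is a maximal run of one letter $U_i$. A segment has at most $B+1$ passages, and there are $O(n^B)$ types of length $n$.

\section{Proof of theorems \ref{TeoSS} and \ref{TeoSh}}\label{SecSh}

\begin{proof}[Proof of theorem \ref{TeoSS} and corollary \ref{CorMS}, assuming theorem \ref{TeoSh}]
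A structurally stable diffeomorphism satisfies Axiom A and strong transversality \cite{Man88}, and therefore has the shadowing property \cite{Rob77}. It has no cycles, so its chain components are its basic sets. These are expansive, so the dominant ones are those of entropy $h$.

An edge from $\Lambda$ to $\Lambda'$ implies $\Lambda\succ\Lambda'$. Conversely, if $\Lambda\succ\Lambda'$, extend a fine chain from $\Lambda$ to $\Lambda'$ by true half-orbits at both ends. By compactness, this infinite chain is shadowed by an orbit. Since basic sets are locally maximal, that orbit lies in $W^u(\Lambda)\cap W^s(\Lambda')$. Thus the two definitions of $\ell(f)$ agree, and theorem \ref{TeoSS} follows. A Morse-Smale diffeomorphism is structurally stable and has $h=0$ and $\ell(f)=L(f)$.
\end{proof}

The proof of theorem \ref{TeoSh} rests on three lemmas. The first gives the lower bound.

\begin{lemma}\label{LemGlue}
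Let $\Lambda_0,\dots,\Lambda_k$ be disjoint dominant sets. Suppose that for each $\e>0$ there is $N$ with the following property. Given one finite orbit segment in each $\Lambda_i$, some orbit follows these segments in order within $\e$, with gaps of at most $N$ iterates between them. Then $s_\e(n)\gtrsim n^ke^{hn}$ for small $\e$.
\end{lemma}

For $x\in CR$, the \emph{$\delta$-class} of $x$ is $\{y\in X:x\leadsto_\delta y\leadsto_\delta x\}$. These classes are open, and any two are equal or disjoint, so there are finitely many. The intersection of a class with $CR$ is called a \emph{$\delta$-core}. It is a compact union of chain components. As $\delta\to0$, the $\delta$-core of $x$ decreases to the component of $x$.

\begin{lemma}\label{LemBowen}
Suppose that $h<\infty$ and that every $\delta$-chain is $\e$-shadowed. Let $Z$ be a compact subset of a $\delta$-class. Then $r_{6\e}(m,Z\cap f^{-(m-1)}Z)\lesssim e^{hm}$.
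\end{lemma}

\begin{lemma}\label{LemHeavy}
Fix $\e,\delta>0$, and call a core $P$ \emph{heavy} if $h_{2\e}(P)=h$. There is $\delta'\in(0,\delta)$ with the following property. If $P^0\leadsto_{\delta'}\dots\leadsto_{\delta'}P^k$ are heavy $\delta'$-cores in pairwise distinct $\delta$-classes, then $k\leq\ell(f)$.
\end{lemma}

\begin{proof}[Proof of theorem \ref{TeoSh}]
By \eqref{EqInf}, $o(f)\geq[e^{tn}]$ for all $0<t<h$. Since $r_\e(n)\leq r_\e(1)^n$, this settles the case $h=\infty$. Assume from now on that $h<\infty$.

Let $\Lambda_0\succ\dots\succ\Lambda_k$ be dominant components. For fixed $\delta$, compactness shows that any point of $\Lambda_i$ can be joined to any point of $\Lambda_{i+1}$ by a $\delta$-chain of bounded length. Shadowing and lemma \ref{LemGlue} then give $o(f)\geq[n^ke^{hn}]$.

For the upper bound, fix $\e$, take $\delta$ from the shadowing property and take $\delta'$ from lemma \ref{LemHeavy}. Code the orbits using the $\delta'$-cores $P_i$, with $\overline{U_i}$ contained in the $\delta'$-class of $P_i$. By \eqref{EqInf} and \eqref{EqThick}, we can choose $t<h$ and shrink the $U_i$ so that, when $P_i$ is not heavy, the segments of length $m$ in $U_i$ need $O(e^{tm})$ cells of size $6\e$.

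Let $w(m)$ be the number of such cells needed for the segments of length $m$ that avoid all heavy $U_i$, with $w(0)=1$. Then $w(m)\lesssim(m+1)^Be^{tm}$, and $w(m)=0$ for $m>B$ if all cores are heavy. In either case,
\[\sum_{m\geq0}w(m)e^{-hm}<\infty.\]
If $\ell(f)=-1$, no core is heavy. Then $r_{6\e}(n)=w(n)$ has exponential rate less than $h$, and we are done.

Suppose that $\ell(f)\geq0$. For a $\delta$-class $W$, let $Z_W$ be the union of the heavy $\overline{U_i}$ contained in $W$. Given a segment of length $n$, consider for each $Z_W$ that it meets the time interval from the first visit to the last. The orbit stays in $W$ during this interval, so these intervals are disjoint. By lemma \ref{LemHeavy} there are at most $k+1$ of them, where $k$ is the minimum of $\ell(f)$ and the number of $\delta$-classes. Outside them, the orbit avoids the heavy $U_i$.

Denote the lengths of these intervals by $a_i$ and the lengths of the complementary intervals by $b_i$. Lemma \ref{LemBowen} gives
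\[r_{6\e}(n)\lesssim w(n)+e^{hn}\sum_{j=0}^k\ \sum_{a_0+\dots+a_j+b_0+\dots+b_{j+1}=n}\ \prod_{i=0}^{j+1}w(b_i)e^{-hb_i}.\]
For fixed $(b_i)$ there are at most $n^j$ choices of $(a_i)$. Hence $r_{6\e}(n)\lesssim n^ke^{hn}$.
\end{proof}

\begin{proof}[Proof of lemma \ref{LemGlue}]
Take $\e$ so small that $h_{6\e}(\Lambda_i)=h$ and the $\Lambda_i$ are more than $3\e$ apart. By \eqref{EqInf}, $s_{3\e}(m,\Lambda_i)\geq e^{hm}$ for all $m$.

Consider the vectors $a=(a_0,\dots,a_k)$ of positive integers with sum $n-kN$ such that $a_0,\dots,a_{k-1}$ are multiples of $kN+1$. For large $n$, their number is of order $n^k$. Given $a$, choose a segment from a largest $(a_i,3\e)$-separated subset of each $\Lambda_i$, and an orbit that follows these segments starting at time $0$. At least $e^{h(n-kN)}/(N+1)^k$ of these choices have the same gaps, and the corresponding orbits are $(n,\e)$-separated.

Now let $a\neq a'$, let $i<k$ be the first index at which they differ, and suppose $a_i<a_i'$. The gaps add up to at most $kN$, while $a_i>kN$ and $a_i'-a_i>kN$. So when an orbit for $a$ begins its segment in $\Lambda_{i+1}$, every orbit for $a'$ is following its segment in $\Lambda_i$. These orbits are therefore $(n,\e)$-separated too.
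\end{proof}

\begin{proof}[Proof of lemma \ref{LemBowen}]
We use R. Bowen's concatenation argument \cite{Bo74}. Fix a point $p$ of the class. By compactness, there is $N$ such that each point of $Z$ can be reached from $p$, and can reach $p$, by $\delta$-chains of at most $N$ steps.

Take $S$ points of $Z\cap f^{-(m-1)}Z$ that are $(m,3\e)$-separated, and complete each of their segments to a $\delta$-chain from $p$ to $p$. For at least $S/N^2$ of them, the two added chains have the same pair of lengths. These loops have a common length $m'\leq m+2N$. Concatenating $j$ loops in all possible ways and shadowing, we get $(S/N^2)^j\leq s_\e(jm')$. Letting $j\to\infty$ gives $S\leq N^2e^{h(m+2N)}$. Finally, $r_{6\e}\leq s_{3\e}$.
\end{proof}

\begin{proof}[Proof of lemma \ref{LemHeavy}]
Suppose not. Then $k=\ell(f)+1$ is finite, and there are such sequences $P^0_j,\dots,P^k_j$ for some $\delta_j'\to0$. Passing to a subsequence, choose $x^i_j\in P^i_j$ converging to $x^i\in CR$. The points $x^i$ lie in distinct $\delta$-classes and $x^0\leadsto\dots\leadsto x^k$. So their components satisfy $\Lambda_0\succ\dots\succ\Lambda_k$.

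For each $\eta>0$, the $\eta$-core of $x^i$ contains $P^i_j$ when $j$ is large. Hence every neighborhood of $\Lambda_i$ contains a heavy core. By \eqref{EqInf} and \eqref{EqThick}, $r_\e(N,\Lambda_i)\geq e^{hN}$ for all $N$. Thus all the $\Lambda_i$ are dominant, which contradicts the definition of $\ell(f)$.
\end{proof}

\section{Proof of theorem \ref{TeoSurf}}\label{SecSurf}

\subsection{Counting transition times}\label{SubCount}

The next two lemmas play the role of the coding theorems of \cite{HaRo19,CoPa22}. They hold in any dimension and are used again in section \ref{SecEx}.

\begin{lemma}\label{LemLow}
Let $f$ be a homeomorphism, let $Z$ be a non-empty compact set disjoint from $\Omega(f)$, and let $k\geq0$. Let $\mathcal N(n)$ be the number of vectors $(m_1,\dots,m_k)$ of positive integers, with sum less than $n$, such that some orbit is in $Z$ at the times $0,m_1,m_1+m_2,\dots,m_1+\dots+m_k$. Then $s_\e(2n)\gtrsim n\,\mathcal N(n)$ for small $\e$.
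\end{lemma}

\begin{proof}
For small $\e$, every orbit visits the closed $\e$-neighborhood $Z'$ of $Z$ at most $B'$ times, for some $B'$. Shifting time, we obtain $n\,\mathcal N(n)$ distinct subsets of $[0,2n)$, each consisting of times at which some orbit is in $Z$. Each of them also consists of times at which some point of a maximal $(2n,\e)$-separated set is in $Z'$. One such point accounts for at most $2^{B'}$ subsets.
\end{proof}

Suppose now that $f$ is a diffeomorphism and $\Omega(f)$ is a finite set of hyperbolic fixed points. Given $\e$, we code with neighborhoods $U_p$ of diameter at most $\e$. We take them forward invariant at sinks, backward invariant at sources, and small boxes at saddles. A passage is \emph{inner} if it is preceded and followed by a visit to $Y$. Inner passages occur only at saddles.

Fix a function $\Psi:\mathbb N\to\mathbb N$ with $\Psi(D)>D$. A \emph{$D$-string} is a possibly empty sequence of inner passages of one orbit, each longer than $\Psi(D)$, with at most $D$ iterates from the end of each one to the beginning of the next. Let $\mathcal M_D(n)$ be the number of vectors of lengths of $D$-strings with all entries at most $n$.

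\begin{lemma}\label{LemUp}
If $\mathcal M_D(n)\lesssim n^t$ for each fixed $D$, then $r_\e(n)\lesssim n^{t+1}$.
\end{lemma}

\begin{proof}
Put $E_0=1$, $D_j=2(B+1)E_j$ and $E_{j+1}=\Psi(D_j)$. Given an orbit segment, there is $j\leq B$ such that no inner passage has its length in $(E_j,E_{j+1}]$. The inner passages longer than $E_j$ then form a $D_j$-string. Up to boundedly many choices, the type of the segment is determined by the lengths in this string and the time of the first visit to $Y$. The segments of one type are covered by boundedly many cells.
\end{proof}

We are free to choose $\Psi$. Fix $D$, and suppose that the lengths of two consecutive passages of a $D$-string, at $p$ and $q$, tend to infinity. Along a subsequence, the last point of the first passage converges to a point of $W^u_{loc}(p)\setminus\{p\}$. The first point of the second converges to an iterate of it in $W^s_{loc}(q)\setminus\{q\}$. So, by taking $\Psi(D)$ large, we may assume that \emph{the transitions of a $D$-string are as close as we wish to orbits of $W^u(p)\cap W^s(q)$}.

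\subsection{Zero entropy}

Let $f$ be as in theorem \ref{TeoSurf}, with $h=0$. For each $N$ and $\e$ there is $\e'$ such that $r^{f^N}_\e(n)\leq r^f_\e(Nn)\leq r^{f^N}_{\e'}(n)$. Also, $K(f^N)=K(f)$. We may therefore assume that all periodic points are fixed and that the saddles have positive eigenvalues.

A $C^{1+\alpha}$ surface diffeomorphism is $C^1$ conjugate to its linear part near a hyperbolic saddle. This is S. Newhouse's extension \cite{Ne15} of a theorem of P. Hartman. For a corner $c$, let $A(x,y)=(\lambda x,\mu y)$, with $0<\lambda<1<\mu$, be the linear part. Extending the conjugacy by the dynamics, we get a $C^1$ immersion $\iota_c$ of an $A$-invariant neighborhood of the axes such that $\iota_c\circ A=f\circ\iota_c$. We arrange that $\iota_c$ maps the positive $x$-axis onto $\sigma_c$ and the positive $y$-axis onto $\upsilon_c$. It is injective on each axis, and hence near each compact segment of an axis.

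On the open positive quadrant, put
\[\xi=\log_\lambda x,\qquad\eta=\log_\mu y,\qquad T=\xi-\eta.\]
The map $A$ adds $1$ to both $\xi$ and $\eta$, so it preserves $T$. An inner passage lies in the quadrant of one corner, and its length is $T+O(1)$. We use primes for the objects attached to $c'$.

In these coordinates, $c\to c'$ means the following. There are $y_0,x_0'>0$ with $\iota_c(0,y_0)=\iota_{c'}(x_0',0)$, and the germ $G=(x',y')=\iota_{c'}^{-1}\circ\iota_c$ satisfies $y'>0$ at points with $x>0$ arbitrarily close to $(0,y_0)$.

The next two lemmas say that a rigid arrow ties two successive passage times together, while a free arrow lets them range over an open cone. The ratio in the first one is J. Palis's modulus \cite{Pa78}.

\begin{lemma}\label{LemRigid}
If $c\to c'$ is rigid, then $G$ extends to a neighborhood of the positive $y$-axis containing $\{T\geq T_0\}$ for some $T_0$, with $\iota_{c'}\circ G=\iota_c$ and $G\circ A=A'\circ G$. It maps $\{T\geq T_0\}$ into the positive quadrant, and on this set
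\[T'\circ G=\frac{|\log\lambda|}{\log\mu'}\,T+O(1),\qquad\xi'\circ G=\eta+O(1).\]
\end{lemma}

\begin{lemma}\label{LemFree}
If $c\to c'$ is free, there are a compact interval $J\subset(0,\infty)$ and constants $0<b_1<b_2$ with the following properties. The germ $G$ extends to a neighborhood of $\{0\}\times J$, with $\iota_{c'}\circ G=\iota_c$ and $\log x'$ bounded. If $t$ is large and a path in $(0,\infty)\times J$ joins the two ends of $J$ with $T=t+O(1)$, then the values of $y'$ along it include $[e^{-b_2t},e^{-b_1t}]$.
\end{lemma}

\begin{proof}[Proof of theorem \ref{TeoSurf} when $h=0$]
If there are no saddles, lemmas \ref{LemLow} and \ref{LemUp}, with $k=t=0$, give $o(f)=[n]$. Assume that there are saddles.

\emph{Lower bound.} Take a path of corners with $k$ free arrows, and cut it at those arrows into $k+1$ blocks. In one block, let $\Theta$ be the composition of the maps of lemma \ref{LemRigid}, or the identity if the block has a single corner. Using $\eta=\xi-T$ at each corner, we find constants $\kappa,\nu>0$ such that
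\begin{equation}\label{EqBlock}
T\circ\Theta=\kappa T+O(1),\qquad\eta\circ\Theta=\xi-\nu T+O(1).
\end{equation}
The left sides refer to the last corner of the block and the right sides to the first.

Let $C_0$ bound $|\xi'|$ for all the maps of lemma \ref{LemFree}, and let $R$ be a large constant. A \emph{path of depth $t$} for the block is a path in the quadrant of its first corner along which $|\xi|\leq C_0$ and $T$ has range $[t,t+R]$. Let $J$ be the interval of the free arrow that follows the block, or $[1,\mu]$ for the last block.

By \eqref{EqBlock}, along a path of large depth $t$ the function $\eta\circ\Theta$ covers an interval of length at least $\nu R-C_1$, with $C_1$ independent of $R$ and $t$. Fix $R$ so that, in every block, this exceeds the length of $\log_\mu J$ by at least $1$. Then there is an integer $m=\nu t+O(1)$ such that the image of the path by $A^m\circ\Theta$ contains a path in $(0,\infty)\times J$ joining the ends of $J$. On that path, $T=\kappa t+O(1)$.

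If the block is not the last, we apply lemma \ref{LemFree}. The image by $G$ contains a path of depth $t'$ for the next block, for every $t'\in[b_3t,b_4t]$. Here $0<b_3<b_4$ are constants depending on the block. On the surface, this new path lies in the $f^m$-image of the old one.

Start with a vertical segment in the first block and repeat the construction. The admissible depths $(t_0,\dots,t_k)$, with $t_0$ large, fill a cone with non-empty interior in $\R^{k+1}$, up to a bounded set. Each choice yields an orbit that visits a compact set $Z$ at $k+2$ times, with gaps $m_j=\nu_jt_j+O(1)$. We can take for $Z$ the union, over all corners, of the $\iota_c$-images of thin closed neighborhoods of the segments $\{|\xi|\leq C_0,\ y=0\}$ and $\{0\}\times[1,\mu]$.

This set is disjoint from $\Omega(f)$ and does not depend on the path of corners. So $k$ is bounded and $K(f)$ is finite. Moreover $\mathcal N(n)\gtrsim n^{k+1}$, and lemma \ref{LemLow} gives $s_\e(n)\gtrsim n^{K(f)}$.

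\emph{Upper bound.} Fix $D$ and consider consecutive passages of $D$-strings, in corners $c$ and $c'$, whose lengths tend to infinity. Let $\iota_c(z_j)$ be the last point of the first passage and $\iota_{c'}(z_j')$ the first point of the second. Along a subsequence, $z_j\to(0,y)$ and $z_j'\to(x',0)$ with $y,x'>0$, and $\iota_{c'}(z_j')=\iota_c(A^iz_j)$ for a fixed $i\leq D$. The germ $G$ at $A^i(0,y)$ sends $A^iz_j$ to $z_j'$, so $c\to c'$. If this arrow is rigid, the germ is that of the map in lemma \ref{LemRigid}, because $\iota_{c'}$ is injective on the axis.

Thus, when $\Psi(D)$ is large enough, the corners of a $D$-string form a path, and across a rigid arrow the first length determines the second up to $O(1)$. The path has at most $K(f)-2$ free arrows. Hence $\mathcal M_D(n)\lesssim n^{K(f)-1}$, and lemma \ref{LemUp} completes the proof.
\end{proof}

\begin{proof}[Proof of lemma \ref{LemRigid}]
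Since the two separatrices coincide, $\iota_{c'}^{-1}\circ\iota_c$ is defined near $\{0\}\times[1,\mu]$, and it extends by equivariance. The function $y'$ vanishes on the $y$-axis and $G$ is a local diffeomorphism, so $\partial_xy'\neq0$ on that axis. By the definition of an arrow, its sign is positive.

For $1\leq y\leq\mu$ and small $x>0$, we therefore have $y'\asymp x$, while $\eta$ and $\xi'$ are bounded. This gives both formulas on a fundamental domain, and both are invariant under $A$.
\end{proof}

\begin{proof}[Proof of lemma \ref{LemFree}]
When $\iota_c(0,y)\in\sigma_{c'}$, define $g(y)$ by $\iota_c(0,y)=\iota_{c'}(g(y),0)$. The function $g$ is injective and satisfies $g(\mu y)=\lambda'g(y)$. Let $I$ be the largest interval containing $y_0$, possibly a point, to which $g$ restricts as a continuous function.

If $I$ or $g(I)$ contained a closed fundamental domain, equivariance would make $g$ a homeomorphism of $(0,\infty)$, and the arrow would be rigid. So both are relatively compact in $(0,\infty)$. Since $g$ is monotone on $I$, it extends continuously to the endpoints, and thus $I$ is compact.

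The immersion $\iota_{c'}$ is injective near $g(I)\times\{0\}$. So $G$ extends to a neighborhood of $\{0\}\times J$, where $J$ is a compact interval containing $I$ in its interior. By the maximality of $I$, the function $y'(0,\cdot)$ is not identically zero on $J$. Along a path as in the statement, $x\asymp\lambda^t$. There are two cases.

Suppose that $y'(0,y_1)>0$ for some $y_1\in J$. At height $y_1$, the value of $y'$ on the path exceeds a positive constant. At height $y_0$, it is $O(\lambda^t)$. By the intermediate value theorem, any $0<b_1<b_2<|\log\lambda|$ will do.

Otherwise $y'(0,\cdot)\leq0$ on $J$, and $y'(0,y_1)<0$ for some $y_1\in J$. Then $\partial_yy'(0,y_0)=0$, and so $\partial_xy'(0,y_0)\neq0$. If this derivative were negative, we would have $y'<0$ at all nearby points with $x>0$, contrary to $c\to c'$. So it is positive. The path therefore has $y'\gtrsim\lambda^t$ at height $y_0$ and $y'<0$ at height $y_1$. Any $b_2>b_1>|\log\lambda|$ will do.
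\end{proof}

\subsection{Positive entropy}

Now let $f$ be a $C^1$ Axiom A diffeomorphism of a closed surface with $h>0$. We use the following standard facts about a basic set $\Lambda$, valid for some $\rho>0$ and $\theta\in(0,1)$ (see \cite{Bo75,Sh87}).
\begin{enumerate}
\item[(F1)] The map $f|_\Lambda$ is expansive and chain transitive, and it has the shadowing property. Given $\e$, every orbit segment in a small enough neighborhood of $\Lambda$ stays within $\e/4$ of an orbit segment of $\Lambda$.
\item[(F2)] If the orbit of $z$ stays $\rho$-close to that of $x\in\Lambda$ for $m$ forward iterates, then $z$ is within $O(\theta^m)$ of $W^s_{loc}(x)$. The same holds for backward iterates and $W^u_{loc}(x)$.
\item[(F3)] If $\Lambda$ is infinite, each $x\in\Lambda$ has a square chart containing the ball $B(x,10\rho)$ in which the local stable manifolds of the points of $\Lambda\cap\overline{B(x,10\rho)}$ are graphs over the whole horizontal side. They form a compact family, and any two are equal or disjoint.
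\end{enumerate}

Fix $\e\leq\rho/2$ and code with neighborhoods of the basic sets as in (F1). By lemma \ref{LemBowen} applied to $f|_\Lambda$, the passages of length $m$ at $\Lambda$ need
\begin{equation}\label{EqPass}
O\big(e^{h(f|_\Lambda)m}\big)\ \text{cells of size }\e.
\end{equation}

The first lemma below is close to the known fact that $C^0$ transversality gives shadowing for Axiom A diffeomorphisms of surfaces \cite{PiSa07}. The second shows that a transition without crossing carries an exponentially small share of the orbits.

\begin{lemma}\label{LemCross}
If $\Lambda_0\Rightarrow\dots\Rightarrow\Lambda_k$, then these sets are distinct and satisfy the hypothesis of lemma \ref{LemGlue}.
\end{lemma}

\begin{lemma}\label{LemBad}
There are $Q\geq1$ and $c>0$ with the following property. Suppose that a type of length $n$ has a passage at $\Lambda$ and, beginning $t$ iterates after its end, a passage at $\Lambda'$. Suppose that both sets are dominant, that $\Lambda\not\Rightarrow\Lambda'$, and that the shorter of the two passages has length $a\geq Qt$. Then the segments of this type are covered by $O(e^{hn-ca})$ cells.
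\end{lemma}

\begin{proof}[Proof of theorem \ref{TeoSurf} when $h>0$]
Lemmas \ref{LemCross} and \ref{LemGlue} give the finiteness of $K(f)$ and the lower bound.

Call a pair of passages as in lemma \ref{LemBad} a \emph{bad pair of size $a$}. Define the \emph{loss} $b$ of a type as the largest of the following numbers: $1$, the total length of its passages at non-dominant sets, and the sizes of its bad pairs. By \eqref{EqPass} and lemma \ref{LemBad}, after decreasing $c$, a type with loss $b$ needs $O(e^{hn-cb})$ cells.

Put $E_j=(2(B+1)Q)^jb$. For some $j\leq B+1$, no passage has its length in $(E_j,E_{j+1}]$. The passages longer than $E_j$ are at dominant sets. Two consecutive ones among them are at most $2(B+1)E_j$ iterates apart, and both are longer than $E_{j+1}$. Since $E_{j+1}>b$, they cannot form a bad pair, so their basic sets are related by $\Rightarrow$.

Hence at most $K(f)+1$ passages are longer than $E_{B+1}=O(b)$. The total length of the type is $n$, so there are $O(b^{B+1}n^{K(f)})$ types with loss $b$. Therefore
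\[r_\e(n)\lesssim n^{K(f)}e^{hn}\sum_{b\geq1}b^{B+1}e^{-cb}\lesssim n^{K(f)}e^{hn}.\qedhere\]
\end{proof}

\begin{proof}[Proof of lemma \ref{LemCross}]
Use an adapted metric. For $x$ in a dominant basic set, let $R(x)$ be the image by $\exp_x$ of a square centered at $0$, of a fixed small size, with sides parallel to $E^s_x$ and $E^u_x$. A \emph{$u$-path} of $R(x)$ is a path in $R(x)$ joining the two sides parallel to $E^s_x$. By hyperbolicity there is $\delta>0$ such that, if $d(fx,x')<\delta$, the image of every $u$-path of $R(x)$ contains a $u$-path of $R(x')$. So a $u$-path can be carried along any $\delta$-chain in a basic set.

Let $\Lambda\Rightarrow\Lambda'$. Iterating and shortening the crossing arc, we find $y\in\Lambda$, $y'\in\Lambda'$, $l\geq1$ and an arc $\gamma\subset W^u_{loc}(y)\cap\operatorname{int}R(y)$ disjoint from $\Omega(f)$, such that $f^l(\gamma)\subset\operatorname{int}R(y')$ has points on both sides of $W^s_{loc}(y')$.

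Carry any $u$-path of $R(f^{-N}y)$ along the orbit from $f^{-N}y$ to $y$. By (F2), the result lies within $O(\theta^N)$ of $W^u_{loc}(y)$, so it contains a path close to $\gamma$ in the Hausdorff distance. For a fixed large $N$, the $f^l$-image of that path lies in $R(y')$ and has points on both sides of $W^s_{loc}(y')$, at a definite distance from it.

For a fixed large $N'$, this image therefore traverses the thin strip of points that remain in $R(f^jy')$ for $0\leq j\leq N'$. The map $f^{N'}$ sends the two long sides of the strip into the two sides of $R(f^{N'}y')$ parallel to $E^s$. We thus obtain a $u$-path of $R(f^{N'}y')$.

Any two points of a basic set are joined in it by a $\delta$-chain of bounded length. So we can carry a $u$-path successively along any given segments of $\Lambda_0,\dots,\Lambda_k$, with bounded gaps. The boxes can be taken arbitrarily small, which gives the gluing property.

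At each transition the resulting orbits visit a fixed compact set disjoint from $\Omega(f)$. A cycle for $\Rightarrow$ would produce arbitrarily many such visits, so the $\Lambda_i$ are distinct.
\end{proof}

\begin{proof}[Proof of lemma \ref{LemBad}]
Let $H>1$ be a Lipschitz constant for $f$. Cover the passage at $\Lambda$ as in \eqref{EqPass}, and consider the segments of our type that belong to one of these cells. We call the first points of their passages at $\Lambda'$ \emph{entry points}. They lie in the compact set $f(Y)$, which is disjoint from $\Omega(f)$.

By (F1) and (F2), the last points of the passages at $\Lambda$ are within $O(\theta^a)$ of a single local unstable manifold $W$ of $\Lambda$. So the entry points are within $O(H^t\theta^a)$ of $f^t(W)$. Each of them is also within $O(\theta^a)$ of the local stable manifold of a point of $\Lambda'$ at distance at most $\e$ from it. Since $a\geq Qt$, for large $Q$ both bounds are smaller than $\zeta=\theta^{a/2}$, and $\zeta$ is as small as we wish.

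Cut $f^t(W)$ into $O(H^t)$ arcs of length at most $\min\{\rho,\frac13d(f(Y),\Omega(f))\}$. Let $\gamma$ be one of these arcs that comes within $\zeta$ of an entry point. It is disjoint from $\Omega(f)$. It also lies in a chart as in (F3) whose graphs include the local stable manifolds just mentioned, for all the entry points within $\zeta$ of $\gamma$.

If $\gamma$ had points strictly on both sides of one of the graphs, it would cross it. Since $\Lambda\not\Rightarrow\Lambda'$, each graph lies weakly above $\gamma$ or weakly below it. Let $\Gamma^+$ be the lowest graph of the first kind and $\Gamma^-$ the highest of the second kind, when they exist. A point within $\zeta$ of both $\gamma$ and some graph is within $O(\zeta)$ of $\Gamma^+\cup\Gamma^-$. Thus all the entry points are within $O(\zeta)$ of a family of $O(H^t)$ local stable manifolds.

Choose $c_1\in(0,1)$ with $H^{c_1}\theta^{1/2}<1$, and put $m=\lfloor c_1a\rfloor$. For large $Q$, each entry point follows a point of this family within $\e/4$ for $m$ iterates. A local stable manifold is covered by boundedly many sets all of whose forward images have diameter at most $\e/2$. So, given the cell at $\Lambda$, the first $m$ iterates of the passage at $\Lambda'$ need only $O(H^t)$ cells.

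Using \eqref{EqPass} for all the other pieces, the type needs $O(H^te^{h(n-m)})$ cells. For large $Q$, this is $O(e^{hn-hc_1a/2})$.
\end{proof}

\section{Proof of theorem \ref{TeoEx}}\label{SecEx}

As in \cite{HaRo19}, the fractional exponents come from oscillating transition times. Here the oscillation must be produced at hyperbolic fixed points.

Both constructions start from a smooth gradient-like flow obtained by gluing handles, each of which carries a linear hyperbolic vector field (see \cite{Mi65}). Such a flow has a Lyapunov function. Hence the non-wandering set of its time-one map is the set of singularities, and there are no cycles.

\begin{proof}[Proof of theorem \ref{TeoEx} (1)]
Write $t=2+(m-1)\beta$ with $m\geq2$ an integer and $\beta\in(0,1)$.

\emph{Construction.} Start with a disk around a source. Join $m$ further such disks to it, one at a time, by $1$-handles with saddles $p_1,\dots,p_m$, and close up with a sink. We attach the handles so that an unstable separatrix of $p_i$ is a stable separatrix of $p_{i+1}$, and so that there are no other connections between saddles.

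Near each $p_i$, take a chart $[-10,10]^2$ that meets no separatrices other than those of $p_i$, and in which the flow is $(\dot x,\dot y)=(-x,y)$. Choosing the outgoing separatrix suitably at each step, we arrange that the positive $y$-axis of $p_i$ continues into the positive $x$-axis of $p_{i+1}$, with the two positive quadrants on the same side. Let $g$ be the time-one map of this flow on $S^2$. It has $K(g)=2$, although its longest heteroclinic chain has length $m+1$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. Let $\omega$ be $\delta$ times a fixed smooth function that vanishes for $u\geq-1$ and equals $|u|^{\beta-1}\sin2\pi u$ for $u\leq-2$. In each chart, put
\[\psi(x,y)=\big(x\,e^{\chi(x/y)\,\omega(\log y)},\,y\big)\quad\text{for }y>0,\]
and let $\psi$ be the identity elsewhere. With $v=x/y$, the partial derivatives of the first component are
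\[e^{\chi\omega}(1+v\chi'\omega)\qquad\text{and}\qquad e^{\chi\omega}(v\chi\omega'-v^2\chi'\omega).\]
Since $|v|\leq1$ on the support of $\chi$ and $\omega,\omega'\to0$ at $-\infty$, the map $\psi$ is $C^1$ and $D\psi(0)=\mathrm{Id}$. For small $\delta>0$, it is a diffeomorphism and $|\omega|<1$.

Put $f=g\circ\psi$. On the support of $\psi$, the map $f$ still contracts $|x|$ and expands $|y|$. So a Lyapunov function of the flow that is affine in $y^2-x^2$ in the charts is also one for $f$. Thus $f$ has the same hyperbolic non-wandering set and the same separatrices as $g$.

\emph{Transition times.} Take a point in the chart of $p_i$ with $\log|x|$ bounded and $y=e^{u-k}$, where $k$ is a large integer and $u\in[-1,0]$. Along its orbit $(x_j,y_j)$, the ratio $|x_j/y_j|$ is of order $e^{k-2j}$ until it drops below $1$. After that, it is divided by at least $e$ at each step. So $\chi(x_j/y_j)$ switches from $0$ to $1$ at $j=k/2+O(1)$. Therefore $y_k=e^u$ and
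\begin{equation}\label{EqOsc}
-\log|x_k|=k-\sum_{1\leq j\leq k/2}\omega(u-j)+O(1)=k-bk^\beta\sin2\pi u+O(1),
\end{equation}
where $b=\delta2^{-\beta}/\beta$. If $i<m$, then a fixed number of iterates later the point is at $(x',y')$ in the chart of $p_{i+1}$, with $\log x'$ bounded and $y'/x_k$ between two positive constants.

By subsection \ref{SubCount}, we may assume that a $D$-string visits consecutive saddles. By \eqref{EqOsc}, its consecutive lengths differ by $O(n^\beta)$. Hence $\mathcal M_D(n)\lesssim n^{1+(m-1)\beta}$, and lemma \ref{LemUp} gives $r_\e(n)\lesssim n^t$.

For the lower bound, say that a path in the positive quadrant of $p_i$ has depth $k$ if, along it, $\log x$ stays in a fixed large bounded interval and $-\log y$ has range $[k,k+1]$. Then $u$ takes every value in $[-1,0]$. By \eqref{EqOsc}, for large $k$ the image of the path at $p_{i+1}$ contains a path of depth $k'$ for every integer $k'$ with $|k'-k|\leq bk^\beta/2$.

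Starting from any $k_1\in[n/8m,n/4m]$ and repeating, we realize $\gtrsim n^{1+(m-1)\beta}$ vectors $(k_1,\dots,k_m)$. Up to fixed additive constants, their entries are the gaps between visits to a fixed compact set disjoint from $\Omega(f)$. Lemma \ref{LemLow} gives $s_\e(n)\gtrsim n^t$.
\end{proof}

\begin{proof}[Proof of theorem \ref{TeoEx} (2)]
Taking the product with a North-South diffeomorphism of the circle multiplies the order of growth by $n$. So it suffices to treat $d=3$ and $t=3+\beta$ with $\beta\in(0,1)$.

\emph{Construction.} We use four linear saddles with the following local transverse sections, where $v,w\in\R^2$:
\[
\begin{array}{c|l|c|c}
&\text{vector field}&\text{entrance}&\text{exit}\\ \hline
p_1&\dot v=-v,\quad\dot y=y&|v|=1&y=1\\
p_2&\dot v_1=-v_1+v_2,\quad\dot v_2=-v_2,\quad\dot y=y&v_2=1&y=1\\
p_3&\dot w=w,\quad\dot z=-z&z=1&w_1=1\\
p_4&\dot v=-v,\quad\dot y=y&v_2=1&y=1
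\end{array}
\]
The function $\varphi(s)=\exp\big(-|s|^{-\beta}(2+\sin(1/s))\big)$, with $\varphi(0)=0$, is $C^\infty$. We prescribe the germs at the origin of the maps from each exit to the next entrance:
\begin{align*}
p_1\to p_2&:\quad v\mapsto(v_1,y)=v,\\
p_2\to p_3&:\quad v\mapsto w=v,\\
p_3\to p_4&:\quad(w_2,z)\mapsto(v_1,y)=(w_2,\varphi(w_2)+z).
\end{align*}

To realize them, begin with a ball around a source. Attach $p_1$ as a $2$-handle, and cap with a sink the boundary sphere reached by its separatrix $y<0$. Attach $p_2$ as a $2$-handle along a circle through the end of the other separatrix of $p_1$, and again cap the side $y<0$. Attach $p_3$ as a $1$-handle joining the end of the remaining separatrix of $p_2$ to a new ball around a source. Finally, attach $p_4$ as a $2$-handle and cap the two boundary spheres with sinks.

Any germ of an embedding into a boundary sphere extends to an attaching map, so the three germs above can be imposed. Each stage of the construction is $S^3$ with some balls removed, so we obtain a smooth flow on $S^3$. Let $f$ be its time-one map. The only connections between saddles go from $p_i$ to $p_{i+1}$, and for $i=1,2$ they consist of a single flow line.

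\emph{Transition times.} Consider the orbit that leaves $p_1$ at a small $v=(q_1,q_2)$ with $q_2>0$. Let $t_i$ be the time it takes from the entrance of $p_i$ to its exit. Then $t_1=-\log|(q_1,q_2)|$ and $t_2=-\log q_2$. Put $\tau=t_2+q_1$. The orbit enters $p_3$ at $w=e^{-t_2}(\tau,1)$, and it leaves $p_3$ at $(w_2,z)=(1/\tau,\tau e^{-t_2})$. Since $\beta<1$, we have $z=o(\varphi(w_2))$. Hence
\begin{equation}\label{EqJordan}
t_3=t_2-\log\tau,\qquad t_4=\tau^\beta(2+\sin\tau)+o(1).
\end{equation}

Fix large integers $k_1<k_2$. Keep $t_1=k_1$, and let $t_2$ run through $[k_2,k_2+8]$. Then $\tau$ covers an interval of length greater than $2\pi$, so $t_4$ takes every value in $[\frac32k_2^\beta,\frac52k_2^\beta]$. The travel times from an exit to the next entrance are bounded. Apply lemma \ref{LemLow} to compact pieces of the entrance of $p_1$ and of the four exits, thickened by the flow for unit time. We get $\mathcal N(n)\gtrsim n^{2+\beta}$, and so $s_\e(n)\gtrsim n^{3+\beta}$.

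For the upper bound, we may assume that a $D$-string visits consecutive saddles and that its transitions are close to the connections. There are three cases.
\begin{itemize}
\item Strings with at most two passages give $O(n^2)$ vectors of lengths.
\item A string with three passages visits both $p_2$ and $p_3$. After a passage of length $a$ at $p_2$, the Jordan block gives $-\log|w|=a+O(\log a)$. Up to $O(1)$, this is the length of the passage at $p_3$. So these strings give $O(n^2\log n)$ vectors.
\item For a string with four passages, $(q_1,q_2)$ is small, $q_2>0$, and the lengths are $t_i+O(1)$. By \eqref{EqJordan}, the second length determines the third up to $O(1)$, and the fourth is $O(n^\beta)$. So these strings give $O(n^{2+\beta})$ vectors.
\end{itemize}
Lemma \ref{LemUp} now gives $r_\e(n)\lesssim n^{3+\beta}$.
\end{proof}

\end{document}
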